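\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\title[Integration by parts for Bessel bridges]{An elementary proof of the
integration by parts formulae for Bessel bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the integration by parts formulae of Elad Altman and
Zambotti for Bessel bridges from $0$ to $0$, in every dimension $\delta>0$ and
for the same test functionals. It rests on the Chapman--Kolmogorov equation and
on calculus in one variable. It uses no stochastic calculus, no additivity
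property and no Sturm--Liouville theory. The renormalised formulae and the
critical cases $\delta=1,3$ all follow from one identity which contains no
singular term.
\end{abstract}

\maketitle

\section{Introduction}

An integration by parts formula (IbPF) identifies the logarithmic derivative of
a measure on path space, and with it the drift of the stochastic PDE for which
that measure should be reversible. Bessel bridges are a case where this drift is
singular and can still be computed. In dimension $\delta<3$ it has to be
renormalised, in a way which was discovered by Elad Altman and Zambotti
\cite{EAZ}. The aim of this note is to obtain their formulae
\cite[Theorem 4.1]{EAZ} directly from the Markov property.

\subsection{Integration by parts for Bessel bridges}

Let $E^\delta$ denote expectation for the $\delta$-dimensional Bessel bridge $X$
from $0$ to $0$ over $[0,1]$. Given a functional $\Phi$ and $h\in C^2_c(0,1)$,
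the problem is to compute
\begin{equation}\label{lhs}
E^\delta[\partial_h\Phi(X)]+E^\delta[\langle h'',X\rangle\,\Phi(X)],
\end{equation}
a quantity which would vanish for a Brownian bridge. Zambotti showed that it is
a boundary term for $\delta=3$ \cite{Z02}, and that for $\delta>3$ it equals
$-\kappa(\delta)E^\delta[\langle h,X^{-3}\rangle\Phi(X)]$ \cite{Z03}, where
\[
\kappa(\delta):=\frac{(\delta-1)(\delta-3)}4 .
\]
For $\delta=1$, formulae involving an underlying Gaussian process were found in
\cite{Z05,GV}; see \cite{GR} for recent work in that direction.

All dimensions were reached in \cite{EAZ}, for $\Phi$ in the linear span
$\mathcal S$ of the functionals
\begin{equation}\label{exp}
\Phi(X)=\exp\Big(-\int_0^1X_r^2\,m(\mathrm dr)\Big),\qquad X\in C([0,1]),
\end{equation}
where $m$ ranges over the finite nonnegative Borel measures on $[0,1]$. That
proof starts from a Sturm--Liouville problem with coefficient $m$. Girsanov's
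theorem, uniqueness for an SDE and the additivity property of \cite{SW} show
that the weight $\Phi$ acts as a deterministic rescaling and time change. A
limit of ratios of transition densities then gives the Laplace transforms of
pinned bridges. The formulae follow from a differential identity for two
Sturm--Liouville solutions and from integral expressions for $\Gamma$ at
negative arguments.

Elad Altman has since extended the result in three ways. Arbitrary boundary
values are treated in \cite{EA21}, which therefore contains a second proof. It
also goes through conditional Laplace transforms, combines them with a PDE for
squared Bessel densities, and passes from processes to bridges by conditioning.
Linear functionals, which do not belong to $\mathcal S$, are treated in
\cite{EA20} by means of hypergeometric functions. Finally, \cite{EA22} reaches
large classes of functionals by approximation, taking the result for
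$\mathcal S$ as its starting point.

\subsection{Outline of the proof}

For $\Phi$ as in \eqref{exp}, set $M_r:=E^\delta[X_r\Phi(X)]$. Then \eqref{lhs}
is the distribution $M''-2Mm$ tested against $h$. We find this distribution
without ever computing $M$ or $E^\delta[\Phi]$.

Suppose that $m$ has finite support. Under the weight $\Phi$, the density of
$X_r$ with respect to $a^{\delta-1}\d a$ is proportional to
$e^{-A_ra^2}e^{-B_ra^2}$, with one factor coming from the past and one from the
future. Moreover
\[
A'=m-2A^2,\qquad B'=2B^2-m .
\]
By scaling, $M$ is a constant multiple of $(A+B)^{-1/2}$, and two
differentiations give
\[
M''-2Mm=-(A+B)^2M .
\]
This relation survives weak limits in $m$. The factor $(A+B)^2$ is what one gets
by differentiating the density twice with respect to $a^2$, and two ordinary
integrations by parts turn this second derivative into the terms found in
\cite{EAZ}.

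Several of these ingredients are borrowed. The Gaussian form of the density and
an equivalent of the equation for $M$ are in \cite{EAZ}, see
Remark~\ref{compare}; the point here is the way they are obtained. Reading an
IbPF as an equation in $r$, in which $\partial_h\Phi$ comes from a jump of the
first derivative, is the viewpoint of \cite{EA20}, and the variable $a^2$ is
used in \cite{EA21}. Propagating exponentials through finitely many times is a
standard device for squared Bessel processes, compare \cite{SW,Gordy}. The
passage from Riccati equations to a second-order (Ermakov) equation for the
width of a Gaussian is classical for quantum wave packets, see \cite{Schuch}.

\medskip
Section \ref{sect_prelude} contains the integration by parts in one variable.
Section \ref{sect_bessel} collects the definitions concerning Bessel bridges.
The theorem is stated and proved in Section \ref{sect_ibpf}.

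\section{A prelude on the half-line}\label{sect_prelude}

From now on we fix $\delta>0$ and set $k:=\lfloor\frac{3-\delta}2\rfloor\le1$.
For $n\in\mathbb Z$ we write
\[
\mathcal T^{\,n}_a\varphi:=\varphi(a)-\sum_{0\le j\le n}\frac{a^j}{j!}\,
\varphi^{(j)}(0),
\]
the sum being empty if $n<0$. The following lemma is an instance of the
classical regularisation of powers, see \cite[Chap.~I, \S3]{GS} and
\cite[Remark 2.4]{EAZ}.

\begin{lm}\label{calculus}
Let $f\in C^2([0,\infty))$ be such that $f,f',f''$ decay exponentially, and let
$\varphi(a):=f(a^2)$. Then
\[
\int_0^\infty a^\delta f''(a^2)\d a=
\begin{cases}
\displaystyle\kappa(\delta)\int_0^\infty a^{\delta-4}\,
\mathcal T^{\,2k}_a\varphi\d a, & \delta\notin\{1,3\},\\[2ex]
\frac12\,\varphi(0), & \delta=3,\\[1ex]
-\frac14\,\varphi''(0), & \delta=1,
\end{cases}
\]
and the integrals converge absolutely.
\end{lm}

\begin{proof}
Let $p:=\frac{\delta-1}2$, so that $\kappa(\delta)=p(p-1)$ and
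$k=\lfloor1-p\rfloor$. The left-hand side is
$\frac12\int_0^\infty y^pf''(y)\d y$. This equals $\frac12f(0)=\frac12\varphi(0)$
if $p=1$, and $-\frac12f'(0)=-\frac14\varphi''(0)$ if $p=0$.

Otherwise let $F(y):=\mathcal T^{\,k}_yf$. Then
$F(a^2)=\mathcal T^{\,2k}_a\varphi$ and, since $F''=f''$,
\[
\big(y^pF'-p\,y^{p-1}F\big)'=y^pf''-\kappa(\delta)\,y^{p-2}F .
\]
If $p>1$, then $F=f$, so $y^pF'$ and $y^{p-1}F$ are $O(y^{p-1})$ at $0$ and decay
exponentially at $\infty$. If $p<1$, they are $O(y^{p+k})$ at $0$ and
$O(y^{p+k-1})$ at $\infty$, with $0<p+k<1$. In both cases they vanish at both
ends, and $y^{p-2}F$ is integrable. We conclude by integrating over $(0,\infty)$
and setting $y=a^2$.
\end{proof}

\section{Bessel processes and their bridges}\label{sect_bessel}

\subsection{Bessel processes}

Let $\pi(\mathrm da):=a^{\delta-1}\d a$ on $[0,\infty)$. The $\delta$-dimensional
Bessel process has a transition density $g_t(a,b)$ with respect to $\pi$. It is
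positive, continuous and symmetric on $[0,\infty)^2$, and
\begin{equation}\label{g0}
g_t(a,0)=\frac{2^{1-\delta/2}}{\Gamma(\delta/2)\,t^{\delta/2}}\,
\exp\Big(-\frac{a^2}{2t}\Big),
\end{equation}
see \cite[Chap.~XI.1]{RY}. We write $G_tf(a):=\int g_t(a,b)f(b)\,\pi(\mathrm db)$
for $t>0$, and $G_0f:=f$.

Set $e_A(a):=e^{-Aa^2}$, and let $\propto$ denote equality of two functions of
$a$ up to a positive factor. By \eqref{g0}, for $A>0$ we have
$e_A\propto g_s(\cdot,0)$ with $s=\frac1{2A}$. The Chapman--Kolmogorov equation
$G_tg_s(\cdot,0)=g_{s+t}(\cdot,0)$ therefore gives
\begin{equation}\label{flow}
G_te_A\propto e_{A(t)},\qquad\text{where}\quad A(t):=\frac A{1+2At}
\quad\text{solves}\quad A'(t)=-2A(t)^2 .
\end{equation}

\subsection{Bridges and pinned bridges}

The Bessel bridge from $a\ge0$ to $b\ge0$ over $[s,t]$ is the continuous process
whose values at times $s<s_1<\dots<s_n<t$ have the density
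\begin{equation}\label{fdd}
\frac{g_{s_1-s}(a,a_1)\,g_{s_2-s_1}(a_1,a_2)\cdots g_{t-s_n}(a_n,b)}{g_{t-s}(a,b)}
\end{equation}
with respect to $\pi^{\otimes n}$, see \cite[Chap.~XI.3]{RY}. Let $P^\delta$ be
the law on $C([0,1])$ of the bridge from $0$ to $0$ over $[0,1]$. For
$r\in(0,1)$, the variable $X_r$ has the Lebesgue density
\[
p^\delta_r(a)=\frac{g_r(0,a)\,g_{1-r}(a,0)}{g_1(0,0)}\,a^{\delta-1}
\]
under $P^\delta$. In particular $X_r>0$ a.s.\ and
$E^\delta[X_r^2]=\delta r(1-r)$.

For $a\ge0$, the pinned bridge $P^\delta[\,\cdot\,|\,X_r=a]$ is the law of two
independent bridges put end to end, one from $0$ to $a$ over $[0,r]$ and one from
$a$ to $0$ over $[r,1]$.

\begin{df}[{\cite[Definition 3.4]{EAZ}}]
For $r\in(0,1)$, $a\ge0$ and bounded Borel $\Phi$, let
\[
\Sigma^\delta_r(\Phi\,|\,a):=\frac{p^\delta_r(a)}{a^{\delta-1}}\,
E^\delta[\Phi(X)\,|\,X_r=a],
\]
where the ratio is extended to $a=0$ by continuity.
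\end{df}

Conditioning on $X_r$, we have
\begin{equation}\label{disint}
E^\delta[\Phi]=\int_0^\infty a^{\delta-1}\,\Sigma^\delta_r(\Phi\,|\,a)\d a,
\qquad
E^\delta[X_r\Phi]=\int_0^\infty a^{\delta}\,\Sigma^\delta_r(\Phi\,|\,a)\d a .
\end{equation}

\section{Integration by parts formulae}\label{sect_ibpf}

\subsection{The statement}

We denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(0,1)$, and by
$\partial_h\Phi(X)$ the derivative of
$\varepsilon\mapsto\Phi(X+\varepsilon h)$ at $0$.

\begin{thm}[Elad Altman and Zambotti]\label{main}
Let $\delta>0$, $\Phi\in\mathcal S$ and $h\in C^2_c(0,1)$. If
$\delta\notin\{1,3\}$, then, with $k=\lfloor\frac{3-\delta}2\rfloor$,
\begin{equation}\label{ibpf}
\begin{split}
&E^\delta[\partial_h\Phi(X)]+E^\delta[\langle h'',X\rangle\,\Phi(X)]\\
&\qquad=-\kappa(\delta)\int_0^1h_r\int_0^\infty a^{\delta-4}\,
\Big[\mathcal T^{\,2k}_a\,\Sigma^\delta_r(\Phi\,|\,\cdot\,)\Big]\d a\d r .
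\end{split}
\end{equation}
In the two remaining dimensions,
\begin{align}
E^3[\partial_h\Phi(X)]+E^3[\langle h'',X\rangle\,\Phi(X)]
&=-\frac12\int_0^1h_r\,\Sigma^3_r(\Phi\,|\,0)\d r,\label{ibpf3}\\
E^1[\partial_h\Phi(X)]+E^1[\langle h'',X\rangle\,\Phi(X)]
&=\frac14\int_0^1h_r\,\frac{\mathrm d^2}{\mathrm da^2}
\Sigma^1_r(\Phi\,|\,a)\Big|_{a=0}\d r.\label{ibpf1}
\end{align}
\end{thm}

\subsection{Proof of Theorem \ref{main}}

The probabilistic content of the theorem lies in the next proposition, where all
dimensions are treated alike.

\begin{prop}\label{key}
Let $\Phi$ be as in \eqref{exp}, and let $M_r:=E^\delta[X_r\Phi]$. Then $M$ is
continuous on $(0,1)$, and there is a continuous function
$C:(0,1)\to(0,\infty)$ such that
\begin{equation}\label{shape}
\Sigma^\delta_r(\Phi\,|\,a)=\Sigma^\delta_r(\Phi\,|\,0)\,e^{-C_ra^2},
\qquad r\in(0,1),\ a\ge0,
\end{equation}
and, for all $h\in C^2_c(0,1)$,
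\begin{equation}\label{ode}
\int_0^1h''_rM_r\d r-2\int_0^1h_rM_r\,m(\mathrm dr)=-\int_0^1h_r\,C_r^2M_r\d r .
\end{equation}
\end{prop}

\begin{proof}
In the first two steps we assume that $m$ consists of masses
$\lambda_1,\dots,\lambda_n\ge0$ at points $0<t_1<\dots<t_n<1$, so that
$\Phi(X)=\prod_ie_{\lambda_i}(X_{t_i})$.

\smallskip
\emph{Step 1: past and future.} Let $r\in(0,1)$, and let $j$ be the number of
indices $i$ with $t_i\le r$. Applying \eqref{fdd} to each half of the pinned
bridge and using the symmetry of $g$, we get
$\Sigma^\delta_r(\Phi\,|\,a)=u_r(a)\,v_r(a)/g_1(0,0)$ for all $a\ge0$, where
\begin{align*}
u_r&:=G_{r-t_j}\,e_{\lambda_j}\cdots G_{t_2-t_1}\,e_{\lambda_1}\,
g_{t_1}(\cdot,0),\\
v_r&:=G_{t_{j+1}-r}\,e_{\lambda_{j+1}}\cdots G_{t_n-t_{n-1}}\,e_{\lambda_n}\,
g_{1-t_n}(\cdot,0).
\end{align*}
Here the operators are applied from right to left, and $e_\lambda$ acts by
multiplication. If $j=0$ we read $u_r=g_r(\cdot,0)$, and if $j=n$ we read
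$v_r=g_{1-r}(\cdot,0)$.

By \eqref{g0}, \eqref{flow} and the rule $e_\lambda e_A=e_{A+\lambda}$, there are
$A_r,B_r>0$ with $u_r\propto e_{A_r}$ and $v_r\propto e_{B_r}$, and away from the
points $t_i$
\begin{equation}\label{riccati}
A'=-2A^2,\qquad B'=2B^2 .
\end{equation}
As $r$ increases through $t_i$, the factor $e_{\lambda_i}$ passes from $v_r$ to
$u_r$, so $A$ jumps by $\lambda_i$ and $B$ by $-\lambda_i$. Hence $C:=A+B$ is
continuous, and \eqref{shape} holds.

\smallskip
\emph{Step 2: two differentiations.} Insert \eqref{shape} into the two integrals
in \eqref{disint}, substitute $b=C_r^{1/2}a$ and take the quotient. This gives
\begin{equation}\label{scaling}
M_r=c\,E^\delta[\Phi]\,C_r^{-1/2},
\end{equation}
where $c>0$ depends only on $\delta$. Thus $M$ is continuous. Away from the
points $t_i$, we have $C'=-2(A-B)C$ by \eqref{riccati}, and therefore
\[
M'=(A-B)M,\qquad M''=\big[(A-B)^2-2A^2-2B^2\big]M=-C^2M .
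\]
The first equality also shows that $M'$ jumps by $2\lambda_iM_{t_i}$ at $t_i$.
So $M''=2Mm-C^2M$ as distributions on $(0,1)$, which is \eqref{ode}.

\smallskip
\emph{Step 3: general $m$.} Partition $[0,1]$ into $n$ intervals of equal length,
and let $m_n$ be obtained from $m$ by moving the mass of each interval to its
midpoint. Let $\Phi_n$, $M^{(n)}$ and $C^{(n)}$ be the corresponding objects. Then
$m_n\to m$ weakly, so $\Phi_n\to\Phi$ pointwise on $C([0,1])$, with
$0<\Phi_n\le1$. By bounded convergence, $E^\delta[\Phi_n]\to E^\delta[\Phi]>0$
and $\Sigma^\delta_r(\Phi_n\,|\,a)\to\Sigma^\delta_r(\Phi\,|\,a)$ for all $r$ and
$a$. By the Cauchy--Schwarz inequality,
\[
\sup_r|M^{(n)}_r-M_r|^2\le\delta\,E^\delta[(\Phi_n-\Phi)^2]\longrightarrow0 .
\]
Hence $M$ is continuous on $(0,1)$. It is positive there, because $X_r\Phi>0$
a.s. By \eqref{scaling} for $m_n$, the functions $C^{(n)}$ thus converge, locally
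uniformly on $(0,1)$, to the positive continuous function
$C:=(c\,E^\delta[\Phi]/M)^2$. We may now let $n\to\infty$ in \eqref{shape} and,
since $h$ has compact support, in \eqref{ode}. For the integral against $m_n$ we
use that $hM^{(n)}\to hM$ uniformly, that $hM$ is continuous on $[0,1]$, and that
$m_n\to m$ weakly with constant total mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity it is enough to consider $\Phi$ as in \eqref{exp}. Then
$\partial_h\Phi(X)=-2\,\Phi(X)\int_0^1h_rX_r\,m(\mathrm dr)$, so by Fubini's
theorem \eqref{lhs} is the left-hand side of \eqref{ode}. Let
$f_r(y):=\Sigma^\delta_r(\Phi\,|\,\sqrt y)$. By \eqref{shape},
$f_r(y)=f_r(0)e^{-C_ry}$, so $f_r''=C_r^2f_r$, and \eqref{disint} gives
$C_r^2M_r=\int_0^\infty a^\delta f_r''(a^2)\d a$. Hence \eqref{ode} reads
\begin{equation}\label{unified}
E^\delta[\partial_h\Phi(X)]+E^\delta[\langle h'',X\rangle\,\Phi(X)]
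=-\int_0^1h_r\int_0^\infty a^\delta f_r''(a^2)\d a\d r .
\end{equation}
Lemma \ref{calculus}, applied to $f_r$ for each $r$, turns this into
\eqref{ibpf}, \eqref{ibpf3} or \eqref{ibpf1}, according to the value of $\delta$.
\end{proof}

\begin{rk}
By linearity, \eqref{unified} holds for all $\Phi\in\mathcal S$, and it has the
same form for every $\delta>0$. Renormalisation enters only when the two
derivatives are moved from $f_r(y)$ onto the weight $y^{(\delta-1)/2}$. The
critical dimensions $1$ and $3$ are those for which this weight is affine, so
that only a boundary term remains. This also accounts for the absence of a
transition at $\delta=2$, noted in \cite[Remark 4.3]{EAZ}.
\end{rk}

\begin{rk}\label{compare}
In terms of the Sturm--Liouville solutions $\psi,\hat\psi$ of \cite{EAZ},
Lemma~3.6 there is an explicit version of \eqref{shape}, with
$C_r=\psi_1/(2\psi_r\hat\psi_r)$ in our normalisation. With this value,
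\eqref{ode} is equivalent to Lemma~4.5 there. Neither these functions nor the
value of $\Sigma^\delta_r(\Phi\,|\,0)$ were needed above. The reason is that the
first integral in \eqref{disint} does not depend on $r$, so that all normalising
factors drop out of \eqref{scaling}.
\end{rk}

\end{document}
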